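# Completeness of Equational Metalogic: gluing, descent, and the axiom of choice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fiore proved that Equational Metalogic (EML) is sound for monadic equational systems and that, when free algebras exist, validity can be tested in a free algebra. That theorem does not produce derivations. We show that adding one term former, gluing along colimits, makes EML complete for every κ-finitary system, and that the mere existence of free algebras is not enough. We prove that the unmodified EML is complete under exactness hypotheses, with no rank assumption. Finally, we determine the locally presentable categories over which unenriched EML is always complete. For a Grothendieck topos the condition is the axiom of choice, or the internal axiom of choice when the topos is enriched over itself.

## 1. Introduction

### 1.1 Setting

We work in ZFC with a Grothendieck universe, to which "small" refers. A *monadic equational system* (MES) $\mathcal S=(\mathcal V,\mathcal C,T,E)$, as defined in [F], consists of:

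- a monoidal category $(\mathcal V,\cdot,I)$;
- a locally small category $\mathcal C$ with a $\mathcal V$-action $*$, such that $V*-$ has a right adjoint $[V,-]$ and $-*A$ has a right adjoint $H(A,-)$, the latter with counit $\varepsilon$;
- a strong monad $(T,\eta,\mu)$ on $\mathcal C$, with strength $\varphi$;
- a small set $E$ of equations $u\equiv v:C\to TA$. The object $A$ is the *arity* of the equation.

**Throughout, $\mathcal C$ is cocomplete.** For a map $f$ and Kleisli maps $u,w$, write
$$Jf=\eta\circ f,\qquad u\{w\}=\mu\circ Tw\circ u,\qquad \langle V\rangle u=\varphi\circ(V*u).$$
For $u:C\to TA$, the map
$$\hat u_X=T\varepsilon\circ\langle H(A,X)\rangle u:\ H(A,X)*C\to TX$$
is natural in $X$. An Eilenberg–Moore algebra $(X,s)$ *satisfies* $u\equiv v$ if $s\hat u_X=s\hat v_X$. It is an *$\mathcal S$-algebra* if it satisfies $E$. An equation is *valid* if every $\mathcal S$-algebra satisfies it.

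EML has the members of $E$ as axioms, the rules of reflexivity, symmetry and transitivity, and three further rules.

- **Comp.** From $u_1\equiv v_1$ and $u_2\equiv v_2$ infer $u_1\{u_2\}\equiv v_1\{v_2\}$.
- **Ext.** From $u\equiv v$ infer $\langle V\rangle u\equiv\langle V\rangle v$.
- **Local.** From $ue_i\equiv ve_i$ for all members of a small jointly epic family $(e_i)$, infer $u\equiv v$.

Let κ be a small limit ordinal. The system is *κ-finitary* if $T$, and $H(B,-)$ for each arity $B$ occurring in $E$, preserve colimits of κ-indexed chains.

### 1.2 Previous results

Fiore [F, §§7–8], developing joint work with Hur, proves that EML is sound and establishes *internal strong completeness*. If free $\mathcal S$-algebras $T_{\mathcal S}A$ exist, then the following are equivalent for $u,v:C\to TA$:

- $u\equiv v$ is valid;
- $T_{\mathcal S}A$ satisfies $u\equiv v$;
- $q^{\mathcal S}_Au=q^{\mathcal S}_Av$, where $q^{\mathcal S}_A:TA\to T_{\mathcal S}A$ is the canonical homomorphism.

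None of these conditions mentions derivability. Indeed, [F, §8] says that completeness of EML "cannot be established at the abstract level of generality that we are working in". Fiore and Hur prove it separately for the first-order, nominal and second-order instances [FH10, FH11].

General completeness theorems are known for other calculi.

- Adámek, Hébert and Sousa [AHS], extending work of Roşu, treat injectivity with respect to a set of morphisms in a strongly locally ranked category.
- Milius and Urbat [MU] treat equations presented as quotients in a category with a factorisation system.
- Ford, Milius and Schröder [FMS] treat accessible monads on relational structures.
- Kawase [Ka] presents accessible monads on locally presentable categories in an infinitary version of the partial Horn logic of Palmgren and Vickers [PV].

Thus, for accessible monads on locally presentable categories, *some* complete calculus is already available by translation. These results do not concern derivability in EML. I know of no earlier general completeness theorem for EML, or characterisation of when it is complete.

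### 1.3 New results

The rule Local is the uniqueness half of a sheaf condition. The calculus $\mathrm{EML}^g$ of §3 adds the existence half: provably compatible terms may be glued along a colimit. Like EML, it is infinitary. *Large models*, defined in §2, are algebras whose carrier need not be representable in $\mathcal C$.

**Theorem A (gluing).**

1. For every MES, free large models exist. An equation between terms is derivable in $\mathrm{EML}^g$ if and only if it holds in all large models, if and only if it holds at the generator of the free large model on its arity.
2. Suppose that $\mathcal S$ is κ-finitary, or that $\mathcal C$ is co-well-powered and $T$ preserves epimorphisms. Then free $\mathcal S$-algebras exist, and evaluation at the unit is a bijection
$$\{\text{terms }C\rightsquigarrow A\}/\text{provable equality}\ \cong\ \mathcal C(C,T_{\mathcal S}A).$$
In particular, for $u,v:C\to TA$,
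$$\mathrm{EML}^g\vdash u\equiv v\iff u\equiv v\text{ is valid}\iff q^{\mathcal S}_Au=q^{\mathcal S}_Av .$$
3. If $\mathcal C$ is locally presentable, the conclusion of (2) holds if and only if, for all $C$ and $A$, the number of terms $C\rightsquigarrow A$ up to provable equality is small.
4. There is a MES that admits free algebras, over a locally finitely presentable category, for which no calculus that is sound for large models derives all valid equations.

Part (1) is a form of Fiore's theorem that needs no free algebras and includes derivability. Part (2) adds derivability to his theorem for every system covered by the existence theorem for free algebras in [F, §6]. Its κ-finitary case assumes no local presentability, no factorisation system, and no rank for the objects of $\mathcal C$ other than the arities in $E$.

The next theorem uses only the original judgements of EML. Let $\mathrm{EML}^d$ be EML with one more rule. In it, $p:B\to Q$ is a coequaliser of $f$ and $g$, while $w:B\to TA$ and $u,v:C\to TB$:
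$$\textbf{Desc}\qquad\frac{wf\equiv wg\qquad Tp\circ u\equiv Tp\circ v}{u\{w\}\equiv v\{w\}}.$$

Call an equivalence relation $R\rightarrowtail B\times B$ *closed* if it is a strong subobject, and *total* if it is all of $B\times B$. We use the following hypothesis, which holds in every complete well-powered category.

**(W)** $\mathcal C$ has finite limits and (epi, strong mono)-factorisations, and each object has only a small set of strong subobjects.

**Theorem B (no new terms).** Assume (W).

1. EML is complete provided that:
   - (E1) every closed equivalence relation in $\mathcal C$ is a kernel pair;
   - (E2) $T$ preserves coequalisers of kernel pairs;
   - (E3) for each arity $B$ in $E$, the functor $H(B,-)$ sends regular epimorphisms to epimorphisms.
2. $\mathrm{EML}^d$ is sound. It is complete provided that $T$ preserves regular epimorphisms and pullbacks of regular epimorphisms are epic. No condition on the arities is needed.

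Neither part assumes a rank or the existence of free algebras. In §7 we show that none of (E1)–(E3) can be dropped, and that Desc cannot replace gluing in Theorem A.

**Theorem C (when EML is always complete).**

1. Let $\mathcal C$ be locally presentable, with $\mathcal V=\mathbf{Set}$ acting by copowers. Then EML is complete for every MES on $\mathcal C$ if and only if every closed equivalence relation in $\mathcal C$ is total or is the kernel pair of a split epimorphism. For a Grothendieck topos, this means that all epimorphisms split. For modules over a ring, it means that the ring is semisimple.
2. Let $\mathcal V=\mathcal C$ be a Grothendieck topos acting on itself by products. Then EML is complete for every MES if and only if $\mathcal C$ satisfies the internal axiom of choice.

When the condition in (1) or (2) fails, EML is already incomplete for a κ-finitary system, for some κ.

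**Sources of ideas.** Viewing algebras as presheaves on the Kleisli category goes back to Linton [Li]; see also [BG]. The chain in §4 is a variant of those in [Ke, FH09]. Terms whose formation depends on derivations occur in [PV, FMS]. The role of choice in forming quotient algebras is classical [Bl, Vi].

## 2. Large models

By [F, §2], the action lifts to the Kleisli category $\mathcal C_T$. Thus each $\langle V\rangle$ is an endofunctor of $\mathcal C_T$, and
$$\langle V\rangle J=J(V*-),\qquad \langle I\rangle\cong\mathrm{Id},\qquad \langle V\rangle\langle W\rangle\cong\langle V\cdot W\rangle.\tag{1}$$
For an algebra $(X,s)$ and $x:A\to X$, put $x^\sharp=s\circ Tx$.

**Lemma 1.** An algebra $(X,s)$ satisfies $u\equiv v:C\to TA$ if and only if $x^\sharp\circ\langle V\rangle u=x^\sharp\circ\langle V\rangle v$ for all $V$ and all $x:V*A\to X$. In that case $x^\sharp u=x^\sharp v$ for all $x:A\to X$.

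*Proof.* Let $\tilde x:V\to H(A,X)$ be the transpose of $x$. Naturality of $\varphi$ gives $Tx\circ\langle V\rangle u=\hat u_X\circ(\tilde x*C)$, which proves "only if". For "if", take $x=\varepsilon$. For the last claim, take $V=I$. ∎

Let $\mathbf{SET}$ be the category of all sets, small or not. A **large model** is a functor $P:\mathcal C_T^{\mathrm{op}}\to\mathbf{SET}$ such that:

- (M1) $PJ$ sends small colimits of $\mathcal C$ to limits;
- (M2) $P(\langle V\rangle u)=P(\langle V\rangle v)$ for all $V$ and all $u\equiv v$ in $E$.

Morphisms of large models are natural transformations. By (1), and since $V*-$ preserves colimits, $P\langle V\rangle$ is a large model whenever $P$ is.

For $x\in P(A)$ write
$$u(x)=P(u)(x),\qquad x\circ f=P(Jf)(x),\qquad x^\sharp=P(\mathrm{id}_{TA})(x)\in P(TA),$$
where $\mathrm{id}_{TA}$ is regarded as a Kleisli map from $TA$ to $A$. Then
$$u(x)=x^\sharp\circ u,\qquad x^\sharp\circ\eta=x,\qquad (x\circ f)^\sharp=x^\sharp\circ Tf,\qquad x^{\sharp\sharp}=x^\sharp\circ\mu.\tag{2}$$
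The first identity holds because $u=(Ju)\{\mathrm{id}_{TA}\}$, and the second is its case $u=\eta$. The last two are the cases $u=Jf$ and $u=\mathrm{id}_{TA}$ of
$$u(x)^\sharp=(\mathrm{id}_{TC}\{u\})(x)=x^\sharp\circ\mu\circ Tu.$$

**Lemma 2.**

(a) A $T$-algebra $(X,s)$ defines a functor $P_X$ on $\mathcal C_T^{\mathrm{op}}$, by $P_X(C)=\mathcal C(C,X)$ and $u(x)=s\circ Tx\circ u$. It is a large model exactly when $X$ is an $\mathcal S$-algebra.

(b) Natural transformations $P_X\to P$ correspond to elements $\xi\in P(X)$ with $\xi\circ s=\xi^\sharp$. For $P=P_Y$ these are the homomorphisms $X\to Y$.

(c) If $P$ is a large model and $PJ$ is representable, then $P\cong P_X$ for an $\mathcal S$-algebra $X$.

*Proof.* (a) Functoriality follows from the algebra laws, (M1) is automatic, and (M2) is the condition in Lemma 1.

(b) By Yoneda, a transformation $P_XJ\to PJ$ has the form $x\mapsto\xi\circ x$. By (2), it is natural for all Kleisli maps exactly when $\xi\circ s\circ Tx=\xi^\sharp\circ Tx$ for all $x$. This says that $\xi\circ s=\xi^\sharp$.

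(c) Let $\xi\in P(X)$ be a universal element, and define $s:TX\to X$ by $\xi\circ s=\xi^\sharp$. By (2), we have $\xi\circ s\eta=\xi$ and
$$\xi\circ s\mu=\xi^{\sharp\sharp}=(\xi\circ s)^\sharp=\xi\circ s\circ Ts.$$
So $(X,s)$ is an algebra. Now apply (b) and (a). ∎

For an $\mathcal S$-algebra $X$, the functor $P_X\langle V\rangle J$ is represented by $[V,X]$. So by Lemmas 1 and 2, $u\equiv v$ is valid exactly when $u(x)=v(x)$ for all $\mathcal S$-algebras $X$ and all $x:A\to X$.

## 3. The gluing calculus

Expressions are well-founded trees. The judgements "$t$ is a term $C\rightsquigarrow A$" and "$t\equiv t'$" are generated simultaneously. In every rule, the expressions denoted by $t,t',t'',t_i$ must already have been derived to be terms of the appropriate types.

**Formation.** Every Kleisli map $C\to TA$ is a term $C\rightsquigarrow A$. If $t:C\rightsquigarrow B$ and $t':B\rightsquigarrow A$ are terms, so is the formal substitution $t[t']:C\rightsquigarrow A$. For $f:C'\to C$, abbreviate $(Jf)[t]$ to $t|f$.

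**Category laws.** Here $u$ and $w$ are Kleisli maps:
$$u[w]\equiv u\{w\},\qquad (t[t'])[t'']\equiv t[t'[t'']],\qquad \eta[t]\equiv t\equiv t[\eta].$$

**Rules of EML.** The axioms and Ext are kept for Kleisli maps. Reflexivity, symmetry, transitivity, Comp and Local are taken for all terms, using $t[t']$ in Comp and $t|e_i$ in Local.

**Glue.** Let $(c_i:D_i\to C)$ be a colimit cocone of a small diagram $D$, and let $t_i:D_i\rightsquigarrow A$ be terms. Suppose that $t_k|Dm\equiv t_i$ has been derived for every arrow $m:i\to k$. Then $\mathrm{gl}_c(t_i)_i$ is a term $C\rightsquigarrow A$, and for each $k$ one may infer
$$\mathrm{gl}_c(t_i)_i\,|\,c_k\equiv t_k.$$

This is $\mathrm{EML}^g$. By the first category law, it derives everything that EML derives.

For a large model $P$ and $x\in P(A)$, define the value $t(x)\in P(C)$, where it exists, by recursion:

- For Kleisli maps it was defined in §2.
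- The value $t[t'](x)$ is $t(t'(x))$.
- If the values $t_i(x)$ exist and form a compatible family, then $\mathrm{gl}_c(t_i)_i(x)$ is the unique $y$ with $y\circ c_i=t_i(x)$ for all $i$. This $y$ exists by (M1).

An equation *holds* in $P$ if its two sides have equal values at every $x$.

**Lemma 3 (soundness).** In every large model, terms have values everywhere and derivable equations hold. Morphisms of large models preserve the values of terms.

*Proof.* We prove the first sentence by induction on derivations, for all large models at once.

The formation rules, category laws, equivalence rules and Comp are immediate. The axioms hold by (M2) with $V=I$. For Ext, apply the induction hypothesis to $P\langle V\rangle$. In Glue, the premises say exactly that the family $t_i(x)$ is compatible.

For Local, the induced map $e:\coprod C_i\to C$ is epic, so its pushout along itself consists of identities. By (M1), the map $P(C)\to\prod P(C_i)$ is therefore injective, as required.

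The second sentence follows by induction on terms, using the uniqueness of $y$ in the gluing case. ∎

**Proof of Theorem A(1).** Let $F_A(C)$ be the set of classes $\bar t$ of terms $C\rightsquigarrow A$ modulo provable equality, and put $F_A(u)(\bar t)=\overline{u[t]}$. Comp and the category laws make $F_A$ a functor on $\mathcal C_T^{\mathrm{op}}$.

In (M1), existence follows from Glue and uniqueness from Local. Condition (M2) follows from the axioms, Ext and Comp. So $F_A$ is a large model.

We claim that $t(\overline{t'})=\overline{t[t']}$, by induction on $t$. For Kleisli maps this is the definition, and for substitutions it is associativity. For $t=\mathrm{gl}_c(t_i)_i$ we have
$$t[t']\,|\,c_i\equiv(t|c_i)[t']\equiv t_i[t'],$$
so $\overline{t[t']}$ has the property that defines $t(\overline{t'})$.

In particular, the generator $\gamma=\overline{\eta_A}$ satisfies $t(\gamma)=\bar t$. Hence $t(\gamma)=t'(\gamma)$ implies that $t\equiv t'$ is derivable. With Lemma 3, this proves the equivalences.

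Finally, let $P$ be a large model and $x\in P(A)$. By Lemma 3, $\bar t\mapsto t(x)$ is a well-defined morphism $F_A\to P$ sending $\gamma$ to $x$. It is the only one, because morphisms preserve values and $\bar t=t(\gamma)$. So $F_A$ is free on $A$. ∎

## 4. Representing the term model

**Proof of Theorem A(2).** Fix $A$. We construct an $\mathcal S$-algebra that is free on $A$ among all large models.

*Step 1: a chain.* We define objects $X_\alpha$ for small ordinals α, connecting maps $j_{\beta\alpha}$, and maps $s_\alpha:TX_\alpha\to X_{\alpha+1}$. Put $X_0=A$ and take colimits at limit ordinals. Let $s_\alpha$ be the joint coequaliser of the following small family of pairs:

- (i) $\hat u_{X_\alpha}$ and $\hat v_{X_\alpha}$, for each $u\equiv v$ in $E$;
- (ii) $Tj_{\beta\alpha}\circ\mu$ and $T(j_{\beta+1,\alpha}\,s_\beta)$, from $TTX_\beta$ to $TX_\alpha$, for each $\beta<\alpha$.

Put $j_{\alpha,\alpha+1}=s_\alpha\eta$. Precomposing (ii) with $\eta_{TX_\beta}$ gives
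$$s_\alpha\circ Tj_{\beta\alpha}=j_{\beta+1,\alpha+1}\circ s_\beta\qquad(\beta\le\alpha).\tag{3}$$

*Step 2: convergence.* We need a limit ordinal κ such that $X_\kappa=\operatorname{colim}_{\alpha<\kappa}X_\alpha$ is preserved by $T$, by $TT$, and by $H(B,-)$ for each arity $B$ in $E$. In the κ-finitary case this follows from the hypothesis.

In the other case, we show by induction that $j_{1\alpha}$ is epic for all $\alpha\ge1$. At limit ordinals this holds because colimit cocones are jointly epic. At successors, (ii) and (3) give
$$s_\alpha\circ T(j_{1\alpha}s_0)=s_\alpha\circ Tj_{0\alpha}\circ\mu=j_{1,\alpha+1}\circ s_0\circ\mu .$$
The left side is epic, so $j_{1,\alpha+1}$ is epic.

Since $X_1$ has only a small set of quotients, all connecting maps beyond some $\alpha_0$ are invertible. For $\kappa=\alpha_0+\omega$, every functor preserves the colimit.

*Step 3: an algebra.* Write $X=X_\kappa$ and $j_\alpha=j_{\alpha\kappa}$. By (3) and Step 2, there is a unique $s:TX\to X$ with
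$$s\circ Tj_\alpha=j_{\alpha+1}s_\alpha\qquad(\alpha<\kappa).$$
Then $s\eta j_\alpha=j_{\alpha+1}s_\alpha\eta=j_\alpha$, so $s\eta=\mathrm{id}$. Using (ii) for the middle equality,
$$s\mu\circ TTj_\alpha=j_{\alpha+2}s_{\alpha+1}\circ Tj_{\alpha,\alpha+1}\circ\mu=j_{\alpha+2}s_{\alpha+1}\circ Ts_\alpha=s\circ Ts\circ TTj_\alpha .$$
The maps $TTj_\alpha$ are jointly epic, so $(X,s)$ is a $T$-algebra.

For $u\equiv v:C\to TB$ in $E$, naturality of $\hat u$ gives
$$s\hat u_X\circ(H(B,j_\alpha)*C)=j_{\alpha+1}s_\alpha\hat u_{X_\alpha}.$$
By (i), the right side is unchanged when $u$ is replaced by $v$. The maps $H(B,j_\alpha)*C$ form a colimit cocone, by Step 2 and because $-*C$ is a left adjoint. So $X$ is an $\mathcal S$-algebra.

*Step 4: freeness among large models.* Let $P$ be a large model and $x\in P(A)$. We claim that there is a unique family $\xi_\alpha\in P(X_\alpha)$, for $\alpha\le\kappa$, such that
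$$\xi_0=x,\qquad \xi_\alpha\circ j_{\beta\alpha}=\xi_\beta,\qquad \xi_{\alpha+1}\circ s_\alpha=\xi_\alpha^\sharp.\tag{4}$$
At limit ordinals, use (M1). At successors, by (M1), it suffices to check that $\xi_\alpha^\sharp$ has equal restrictions along each pair in (i) and (ii).

For (i), put $W=H(B,X_\alpha)$, where $B$ is the arity of the axiom. By (2),
$$\xi_\alpha^\sharp\circ\hat u_{X_\alpha}=(\langle W\rangle u)(\xi_\alpha\circ\varepsilon),$$
so (M2) applies. For (ii), (2) and (4) give
$$\xi_\alpha^\sharp\circ Tj_{\beta\alpha}\circ\mu=\xi_\beta^{\sharp\sharp}=(\xi_{\beta+1}\circ s_\beta)^\sharp=\xi_\alpha^\sharp\circ T(j_{\beta+1,\alpha}s_\beta).$$
The resulting element satisfies $\xi_{\alpha+1}\circ j_{\alpha,\alpha+1}=\xi_\alpha^\sharp\circ\eta=\xi_\alpha$. This proves the claim.

Put $\xi=\xi_\kappa$. For all $\alpha<\kappa$,
$$\xi\circ s\circ Tj_\alpha=\xi_{\alpha+1}\circ s_\alpha=\xi_\alpha^\sharp=\xi^\sharp\circ Tj_\alpha.$$
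Hence $\xi\circ s=\xi^\sharp$, by (M1) and Step 2. Conversely, if $\xi'\circ s=\xi'^\sharp$ and $\xi'\circ j_0=x$, then the family $\xi'\circ j_\alpha$ satisfies (4), so $\xi'=\xi$.

By Lemma 2(b), $(P_X,j_0)$ is a free large model on $A$. In particular, $X$ is the free $\mathcal S$-algebra $T_{\mathcal S}A$. Since $F_A$ is also free on $A$, the morphism $\bar t\mapsto t(j_0)$ is an isomorphism $F_A\cong P_X$. This is the stated bijection.

It sends a Kleisli map $u$ to $j_0^\sharp u=q^{\mathcal S}_Au$. Hence $q^{\mathcal S}_Au=q^{\mathcal S}_Av$ implies derivability. Derivability implies validity by Lemma 3, and validity implies $q^{\mathcal S}_Au=q^{\mathcal S}_Av$ by Lemma 1. ∎

**Proof of Theorem A(3).** The condition is necessary because $\mathcal C$ is locally small. Conversely, it makes $F_AJ$, up to isomorphism, a limit-preserving functor $\mathcal C^{\mathrm{op}}\to\mathbf{Set}$. For locally presentable $\mathcal C$, such a functor is representable by the special adjoint functor theorem. By Lemma 2(c), $F_A\cong P_X$ for an $\mathcal S$-algebra $X$. Conclude as in the last two paragraphs of the preceding proof. ∎

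**Proof of Theorem A(4).** The example is in the spirit of [Ad]. Let $\mathcal V=\mathbf{Set}$, and let $\mathcal R$ be the category of sets with two binary relations $\rho,\sigma$ and relation-preserving maps. It is locally finitely presentable. Its colimits are computed on underlying sets and carry the image relations.

Put $L(A)=\{x\in A:\rho(x,x)\}$. Let $TA$ be obtained from $A$ by adding, for each $U\subseteq L(A)$, two points $f_U,g_U$ and the pairs
$$\rho(f_U,g_U),\qquad \sigma(x,f_U)\quad(x\in U).$$
Then $L(TA)=L(A)$. So each $u:C\to TA$ extends to $TC$ by $f_U\mapsto f_{u(U)}$ and $g_U\mapsto g_{u(U)}$, and these extensions define a monad.

Take two axioms, each with its hypothesis encoded in its arity:
$$\rho(x,y)\Rightarrow x\equiv y,\qquad\qquad \sigma(z,z)\Rightarrow x\equiv y .$$
Let $(X,s)$ be an $\mathcal S$-algebra, and put $U=L(X)$ and $e=s(f_U)$. The first axiom gives $e=s(g_U)$, so $e\in U$. Hence $\sigma(e,e)$, and the second axiom makes $X$ terminal.

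The terminal object is therefore the only $\mathcal S$-algebra up to isomorphism. It is free on every object, and every equation is valid.

Now let $P(C)$ be the set of functions from $C$ to the small ordinals that send $\rho$ to $=$ and $\sigma$ to $<$. Extend $x\in P(A)$ to $x^\sharp\in P(TA)$ by sending $f_U$ and $g_U$ to the least ordinal greater than all members of $x(U)$. Put $u(x)=x^\sharp\circ u$.

This is functorial, since $x^\sharp(f_{u(U)})=(x^\sharp u)^\sharp(f_U)$, and likewise for $g_U$. Condition (M1) follows from the description of colimits. Condition (M2) holds because $\rho$ is sent to equality and $<$ is irreflexive.

So $P$ is a large model. It refutes the valid equation $x\equiv y$ whose arity consists of two unrelated points. ∎

## 5. Completeness without new terms

Assume (W), and let $\vdash$ denote derivability in either EML or $\mathrm{EML}^d$. Since $uf=(Jf)\{u\}$, derivable equations are closed under precomposition. By Ext and Comp,
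$$\vdash u\equiv v\quad\text{implies}\quad\vdash\hat u_X\equiv\hat v_X.\tag{5}$$

**Lemma 4.** For each $A$ there is a closed equivalence relation $r_0,r_1:R\rightrightarrows TA$ such that $\vdash u\equiv v:C\to TA$ if and only if $(u,v)$ factors through $R$.

*Proof.* Call a map into $TA\times TA$ derivable if the equation between its components is derivable. By Local, the strong image of a derivable map is derivable.

The derivable strong subobjects form a small set. By Local, the induced map from their coproduct is derivable, and hence so is its strong image $R$. Every derivable map factors through $R$, and every map factoring through $R$ is derivable by precomposition. Reflexivity, symmetry and transitivity make $R$ an equivalence relation. ∎

Fix $A$, and let $q:TA\to Q$ be the coequaliser of $r_0,r_1$.

**Lemma 5.** Suppose that $TTq$ is epic and that $s:TQ\to Q$ satisfies $s\circ Tq=q\mu$. Then $(Q,s)$ is a $T$-algebra. If it satisfies $E$, and $R$ is the kernel pair of $q$, then every valid equation of arity $A$ is derivable.

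*Proof.* We have $s\eta q=q\mu\eta=q$ and
$$s\mu\circ TTq=q\mu\circ\mu=q\mu\circ T\mu=s\circ Ts\circ TTq.$$
Cancelling epimorphisms gives the algebra laws. Moreover $(q\eta_A)^\sharp=q\mu\circ T\eta_A=q$. Under the further hypotheses, a valid equation $u\equiv v$ of arity $A$ therefore has $qu=qv$, by Lemma 1. So $(u,v)$ factors through $R$. ∎

**Lemma 6.** Let $\vdash$ be derivability in EML. Suppose that:

- $R$ is the kernel pair of $q$;
- $T$ preserves the coequaliser $R\rightrightarrows TA\to Q$, and $TTq$ is epic;
- $H(B,q)$ is epic for each arity $B$ in $E$.

Then EML derives every valid equation of arity $A$.

*Proof.* Comp, applied to $\mathrm{id}_{TR}\equiv\mathrm{id}_{TR}$ and $r_0\equiv r_1$, gives $\vdash\mu\circ Tr_0\equiv\mu\circ Tr_1$. So $q\mu$ coequalises $Tr_0$ and $Tr_1$, and there is $s$ with $s\circ Tq=q\mu$.

For $u\equiv v:C\to TB$ in $E$,
$$s\hat u_Q\circ(H(B,q)*C)=s\circ Tq\circ\hat u_{TA}=q\mu\hat u_{TA}.$$
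Since $\mu\hat u_{TA}=\hat u_{TA}\{\mathrm{id}_{TA}\}$, (5) and Comp give $\vdash\mu\hat u_{TA}\equiv\mu\hat v_{TA}$. So the right side is unchanged when $u$ is replaced by $v$. The map $H(B,q)*C$ is epic, because $-*C$ is a left adjoint. Thus $(Q,s)$ satisfies $E$, and Lemma 5 applies. ∎

**Proof of Theorem B(1).** By (E1), $R$ is a kernel pair, hence the kernel pair of its coequaliser $q$. By (E2), $T$ preserves this coequaliser. Every regular epimorphism is the coequaliser of its kernel pair, so (E2) also shows that $T$ preserves regular epimorphisms. Thus $TTq$ is epic. By (E3), Lemma 6 applies. ∎

**Proof of Theorem B(2).** For soundness, we derive Desc in $\mathrm{EML}^g$. From $wf\equiv wg$, Glue produces $t:Q\rightsquigarrow A$ with $t|p\equiv w$. The category laws give
$$u\{w\}\equiv u[(Jp)[t]]\equiv(Tp\circ u)[t],$$
and likewise for $v$. The second premise and Comp now give the conclusion.

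For completeness, form $R$ and $q$ for $\mathrm{EML}^d$. Desc, with $w=\mathrm{id}_{TA}$, $(f,g)=(r_0,r_1)$ and $p=q$, says that for $k,l:C\to TTA$,
$$\vdash Tq\circ k\equiv Tq\circ l\quad\text{implies}\quad\vdash\mu k\equiv\mu l.\tag{6}$$
If $qu=qv$, then (6) with $k=\eta u$ and $l=\eta v$ gives $\vdash u\equiv v$. So $R$ is the kernel pair of $q$.

By hypothesis, $TTq$ is epic and $Tq$ is the coequaliser of some pair $k,l$. By (6), $q\mu k=q\mu l$. So there is $s$ with $s\circ Tq=q\mu$.

Let $u\equiv v$ be in $E$. Pull back $Tq$ along $\hat u_Q$ to get an epimorphism $e_1$. Then pull back $Tq$ along $\hat v_Qe_1$ to get an epimorphism $e_2$. With $e=e_1e_2$, we obtain maps $k,l$ such that
$$Tq\circ k=\hat u_Qe,\qquad Tq\circ l=\hat v_Qe.$$
By (5) and (6), $\vdash\mu k\equiv\mu l$. Therefore
$$s\hat u_Qe=q\mu k=q\mu l=s\hat v_Qe.$$
Since $e$ is epic, $(Q,s)$ satisfies $E$, and Lemma 5 applies. ∎

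**Corollary 7.** Let $\mathcal C$ be a Grothendieck topos, a finitary variety, or a Grothendieck abelian category. If $T$ preserves reflexive coequalisers and $H(B,-)$ preserves epimorphisms for each arity $B$ in $E$, then EML is complete.

*Proof.* These categories are locally presentable and Barr-exact, and kernel pairs are reflexive. Apply Theorem B(1). ∎

For example, EML is complete for the left-linearity, additive pre-Lie and commutation systems on symmetric operads in [F, §5]. There $\mathcal V=\mathbf{Set}$, $\mathcal C$ is a presheaf category, and the arities are coproducts of representables. The domains of the operations and laws defining the monads are built from constants and the cartesian, Day and substitution products. All these preserve reflexive coequalisers. So the forgetful functors create reflexive coequalisers, and the monads preserve them.

## 6. Completeness and choice

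We continue to assume (W). Let $M$ be a $T$-algebra, and let $\sim$ be a closed equivalence relation on $M$ that is a subalgebra of $M\times M$. For parallel maps into $M$, write $y\sim y'$ if $(y,y')$ factors through this relation.

Say that $u\equiv v:C\to TA$ *holds modulo* $\sim$ if
$$x^\sharp\circ\langle V\rangle u\sim x^\sharp\circ\langle V\rangle v\qquad\text{for all }V\text{ and all }x:V*A\to M.$$
For $\mathcal V=\mathbf{Set}$ it suffices to test $V=1$.

**Lemma 8.** If the axioms hold modulo $\sim$, then so does every equation derivable in EML.

*Proof.* The equivalence rules are clear, and Ext follows from (1).

For Comp, put $y=x^\sharp\circ\langle V\rangle u_2$ and $z=x^\sharp\circ\langle V\rangle v_2$. Then $y\sim z$. Since the relation is a subalgebra, $y^\sharp\sim z^\sharp$. Hence
$$x^\sharp\circ\langle V\rangle(u_1\{u_2\})=y^\sharp\circ\langle V\rangle u_1\sim z^\sharp\circ\langle V\rangle u_1\sim z^\sharp\circ\langle V\rangle v_1=x^\sharp\circ\langle V\rangle(v_1\{v_2\}).$$

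For Local, pull the relation back along $(x^\sharp\circ\langle V\rangle u,\ x^\sharp\circ\langle V\rangle v)$. This gives a strong subobject of $V*C$ through which the jointly epic family $(V*e_i)$ factors. Its inclusion is therefore epic, and so invertible. ∎

**Proof of Theorem C(1).** *Sufficiency.* Take $R$ from Lemma 4. If $R$ is total, every equation of arity $A$ is derivable. Otherwise $R$ is the kernel pair of a split epimorphism. Then $R\rightrightarrows TA\to Q$ is a split coequaliser, which every functor preserves, so Lemma 6 applies.

*Necessity.* Let $r_0,r_1:R\rightrightarrows B$ be a closed equivalence relation that is not total. Write $\sim$ for it, and let $p:B\to Q$ be its coequaliser. Put $D=B\times B$. The projections $\pi_0,\pi_1:D\to B$ are not related.

Consider the accessible functor
$$\Sigma X=B+\mathcal C(B,X)\cdot D+\mathcal C(B,X)\cdot D.$$
A Σ-algebra is an object $X$ with a map $b:B\to X$ and two functions $\theta_0,\theta_1:\mathcal C(B,X)\to\mathcal C(D,X)$. The algebras of an accessible endofunctor on a locally presentable category are the Eilenberg–Moore algebras of an accessible monad [Ke]. Let $T$ be that monad.

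Using the operations of the free algebras, take the axioms
$$br_0\equiv br_1:R\to T0,\qquad \theta_0(\eta_Qp)\equiv\theta_1(\eta_Qp):D\to TQ.\tag{7}$$
This system is κ-finitary for a sufficiently large regular κ. In any $\mathcal S$-algebra $X$, the first axiom gives $b=xp$ for some $x:Q\to X$. The second axiom, evaluated at $x$, then shows that
$$\theta_0(b)\equiv\theta_1(b):D\to T0\tag{8}$$
is valid.

Now make $B$ a Σ-algebra by
$$b=\mathrm{id}_B,\qquad \theta_0(y)=\pi_0,\qquad \theta_1(y)=\begin{cases}\pi_0&\text{if }y\sim xp\text{ for some }x:Q\to B,\\ \pi_1&\text{otherwise.}\end{cases}$$
Each $\theta_i$ takes equal values on related arguments. So $R$ is a subalgebra: if $\delta:B\to R$ is the reflexivity map, its operations are $b=\delta$ and $z\mapsto\delta\circ\theta_i(r_0z)$. Both axioms (7) hold modulo $\sim$.

If EML derives (8), Lemma 8 gives $\pi_0\sim\theta_1(\mathrm{id}_B)$. Hence $\mathrm{id}_B\sim xp$ for some $x:Q\to B$. Then $p=pxp$, so $px=\mathrm{id}_Q$. Moreover, $pf=pg$ implies $f\sim xpf=xpg\sim g$. Thus $R$ is the kernel pair of the split epimorphism $p$.

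*The special cases.* In toposes and module categories, every equivalence relation is a kernel pair and every epimorphism is regular. So the condition holds if all epimorphisms split. Conversely, the condition splits every epimorphism whose kernel pair is not total.

For modules, the remaining epimorphisms have codomain $0$ and split anyway. A ring is semisimple exactly when all epimorphisms of its modules split.

In a nondegenerate topos, let $p:B\to Q$ be any epimorphism. The kernel pair of $p+\mathrm{id}_{1+1}$ is not total, so this map splits. Pulling back along $Q\to Q+1+1$ splits $p$. The degenerate case is trivial. ∎

**Proof of Theorem C(2).** We use the internal axiom of choice in this standard form: for every epimorphism $p$, the object $W$ of sections of $p$ has $W\to1$ epic.

*Sufficiency.* Take $R$ and $q$ as in §5. Since $\mathcal C$ is a topos, $R$ is the kernel pair of $q$. Let $W$ be the object of sections of $q$. The functor $W\times-:\mathcal C\to\mathcal C/W$ turns $R\rightrightarrows TA\to Q$ into a split coequaliser.

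Consider the full subcategory of $\mathcal C/W$ on the objects $W\times X$. Its morphisms amount to maps $h:W\times X\to Y$. Any strong endofunctor $G$ of $\mathcal C$ induces an endofunctor of this subcategory, by $h\mapsto Gh\circ\varphi$, which sends $W\times f$ to $W\times Gf$. Hence $W\times-$ also turns $GR\rightrightarrows GTA\to GQ$ into a split coequaliser.

The functor $W\times-$ preserves colimits, and it is conservative because $W\to1$ is epic. So it reflects coequalisers, and $G$ preserves the coequaliser $q$. Taking $G=T$, $TT$ and $(-)^B$ verifies the hypotheses of Lemma 6.

*Necessity.* Let $p:B\to Q$ be an epimorphism with kernel pair $r_0,r_1$. Let $T$ be the free monad on the strong accessible functor
$$\Sigma X=B+X^B+X^B.$$
It is strong by [F, §4]. For that strength, $x^\sharp\circ\langle V\rangle u$ is the evaluation of $u$ at the generalised element $V\to X^A$ that corresponds to $x$.

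A Σ-algebra has a map $b:B\to X$ and operations $\theta_0,\theta_1:X^B\to X$. Take the axioms (7), now with $D=1$. As before, the system is κ-finitary for large regular κ, and (8) is valid.

Let Ω be the subobject classifier. Put $M=B+\Omega$, and let $\sim$ be the kernel pair of $\pi=p+\mathrm{id}_\Omega:M\to Q+\Omega$. In the internal language, define
$$b=\mathrm{inl},\qquad \theta_0(y)=\mathrm{inr}(\top),\qquad \theta_1(y)=\mathrm{inr}\big(\exists x\in M^Q.\ \pi y=\pi xp\big).$$
Each $\theta_i(y)$ depends only on $\pi y$, so $\sim$ is a subalgebra. Both axioms hold modulo $\sim$.

If EML derives (8), Lemma 8 shows that
$$\exists x\in M^Q.\ \ \mathrm{inl}\circ p=\pi xp$$
is internally true. Since $p$ is epic, such an $x$ satisfies $\pi x=\mathrm{inl}$. It therefore takes values in $B$ and is a section of $p$. So the object of sections of $p$ covers $1$. ∎

The enrichment therefore matters. Over $G$-sets, for a nontrivial group $G$, EML is complete for all self-enriched systems but not for all systems with $\mathcal V=\mathbf{Set}$.

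## 7. The hypotheses cannot be dropped

In all four examples $\mathcal V=\mathbf{Set}$ and the system is ω-finitary. Each of the first three satisfies two of (E1)–(E3), and non-derivability follows from Lemma 8.

**Example 1: without (E1).** On posets, let $TX=X+\{a<b<c\}$, with the axiom $a\equiv c$ of empty arity. By antisymmetry, $a\equiv b$ is valid. It is not derivable: take $M=\{a<b<c\}$ and the relation with classes $\{a,c\}$ and $\{b\}$, ordered as a subset of $M\times M$.

**Example 2: without (E2).** On abelian groups, let $TX$ be $X$ modulo torsion, with the axiom $2x\equiv0$ of arity $\mathbb Z$. The $T$-algebras are the torsion-free groups, so $x\equiv0$ is valid. It is not derivable: take $M=\mathbb Z$ with congruence modulo $2$.

Here $T$ preserves epimorphisms and the arity is projective. So EML is incomplete even for the *ω-inductive* systems of [F, §6].

**Example 3: without (E3).** On abelian groups, let $T$ be the identity, with the axiom $\mathrm{id}\equiv0:\mathbb Z/2\to\mathbb Z/2$. The $\mathcal S$-algebras are the groups with no element of order $2$, so $\mathrm{id}\equiv0:\mathbb Z/4\to\mathbb Z/4$ is valid. It is not derivable: take $M=\mathbb Z/4$ with congruence modulo $2$.

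**Example 4: Desc does not replace Glue.** On the category $\mathcal R$ of §4, let $TA$ be the free structure on $A$ with constants $a,b,c,d$ subject to
$$\rho(a,b),\qquad \rho(x,x)\Rightarrow\sigma(x,a),\qquad \sigma(y,y)\Rightarrow c=d.$$
Explicitly, $TA$ adds to $A$ the four constants, the pair $\rho(a,b)$, and the pairs $\sigma(x,a)$ for $x\in L(A)$. It identifies $c$ with $d$ exactly when $A$ has a σ-loop. This monad preserves filtered colimits and epimorphisms, and its algebras obey the three laws.

Take the single axiom $a\equiv b$ of empty arity. In every $\mathcal S$-algebra we obtain $\rho(a,a)$, then $\sigma(a,a)$, and then $c=d$. So $c\equiv d$, of empty arity, is valid.

Let $\approx$ be the equivalence relation on the set $TA$ that identifies only $a$ with $b$. The equations whose sides are pointwise $\approx$-related include the axiom. They are closed under the rules of EML, because substitutions fix the constants and jointly epic families are jointly surjective.

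They are also closed under Desc. Suppose that $wf\approx wg$. Then $p(y)=p(y')$ implies $w(y)\approx w(y')$. A σ-loop in $Q$ comes from a pair $\sigma(y,y')$ in $B$ with $p(y)=p(y')$. It therefore yields a σ-pair in $TA$ with $\approx$-related components. The first component of any σ-pair in $TA$ lies in $A$, so this pair is a loop in $A$. Thus $c=d$ in $TQ$ implies $c=d$ in $TA$.

Now let $m,m'\in TB$ satisfy $Tp(m)\approx Tp(m')$. Either both lie in $B$ and have the same image under $p$, or both are constants. In either case, by the preceding paragraph, their images under $\mu\circ Tw$ are $\approx$-related. This proves closure under Desc.

Since $c\not\approx d$ in $T\emptyset$, the valid equation $c\equiv d$ is not derivable in $\mathrm{EML}^d$. By Theorem A(2), it is derivable in $\mathrm{EML}^g$.

## References

- [Ad] J. Adámek, Colimits of algebras revisited, *Bull. Austral. Math. Soc.* 17 (1977).
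- [AHS] J. Adámek, M. Hébert and L. Sousa, A logic of injectivity, *J. Homotopy Relat. Struct.* 2 (2007); arXiv:0709.2461.
- [Bl] A. Blass, Words, free algebras, and coequalizers, *Fund. Math.* 117 (1983).
- [BG] J. Bourke and R. Garner, Monads and theories, *Adv. Math.* 351 (2019); arXiv:1805.04346.
- [F] M. Fiore, An equational metalogic for monadic equational systems, 2013; arXiv:1309.4821.
- [FH09] M. Fiore and C.-K. Hur, On the construction of free algebras for equational systems, *Theoret. Comput. Sci.* 410 (2009).
- [FH10] M. Fiore and C.-K. Hur, Second-order equational logic, *CSL 2010*, LNCS 6247.
- [FH11] M. Fiore and C.-K. Hur, On the mathematical synthesis of equational logics, *Log. Methods Comput. Sci.* 7(3:12) (2011); arXiv:1107.3031.
- [FMS] C. Ford, S. Milius and L. Schröder, Monads on categories of relational structures, 2021; arXiv:2107.03880.
- [Ka] Y. Kawase, Relativized universal algebra via partial Horn logic, 2024; arXiv:2403.19661.
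- [Ke] G. M. Kelly, A unified treatment of transfinite constructions for free algebras, free monoids, colimits, associated sheaves, and so on, *Bull. Austral. Math. Soc.* 22 (1980).
- [Li] F. E. J. Linton, An outline of functorial semantics, *Lecture Notes in Math.* 80 (1969).
- [MU] S. Milius and H. Urbat, Equational axiomatization of algebras with structure, *FoSSaCS 2019*; arXiv:1812.02016.
- [PV] E. Palmgren and S. Vickers, Partial Horn logic and cartesian categories, *Ann. Pure Appl. Logic* 145 (2007).
- [Vi] E. M. Vitale, On the characterization of monadic categories over Set, *Cahiers Topologie Géom. Différentielle Catég.* 35 (1994).
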